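\documentclass[12pt]{article}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{de}{Definition}[section]

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\PP}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\fine}{\begin{flushright}$\Box$\end{flushright}}

\begin{document}

\title{The sharp Rogers-Shephard inequality\\ for entropy on the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $X$ and $Y$ be independent random variables with the same
log-concave distribution on the integers. We prove that
$H_\alpha(X-Y)\le H_\alpha(X)+\log2$ for the R\'enyi entropy of every order
$\alpha\in[0,\infty]$, and that $\log 2$ is optimal for every order. This
settles the discrete entropic Rogers-Shephard problem of Melbourne and Tkocz,
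who found the optimal constant for $\alpha=2$ and $\alpha=\infty$. We also
determine the optimal constant for all weighted differences $aX-bY$ with
positive integer weights. For the Shannon entropy we prove a stronger
inequality, in which equality holds exactly for geometric distributions.
\end{abstract}

\section{Introduction and results}

The difference set of a set may be much larger than the set itself, but
convexity limits this growth. The Rogers-Shephard inequality \cite{RS} makes
this precise: if $K\subset\R^d$ is a convex body, then
\begin{equation*}
{\rm vol}(K-K)\le\binom{2d}{d}{\rm vol}(K)\,,
\end{equation*}
and simplices are the only extremal bodies.

Inequalities for volumes often have counterparts in information theory, in
which convex bodies become log-concave random vectors and the logarithm of the
volume becomes the differential entropy $h$. Madiman and Kontoyiannis
\cite{MK} proposed the following entropic Rogers-Shephard inequality: if $X$
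and $Y$ are independent and have the same log-concave density on $\R^d$, then
\begin{equation}
\label{I.1}
h(X-Y)\le h(X)+d\log2\,.
\end{equation}
Melbourne and Tkocz \cite{MT} obtained sharp versions for R\'enyi entropies of
order at least $2$. Inequality (\ref{I.1}) is now a theorem: Han, Zhan, Zhou
and Zhu proved its weighted form for all orders in $[1,\infty]$, and Fu and Li
extended it to pairs of different densities (see \cite{FL}, \S1.4, for both
results). For its stability on the real line, see \cite{Line}.

This paper deals with the corresponding problem on the integers.

\begin{de}
An integer-valued random variable $X$, with $p(n)=\PP(X=n)$, is log-concave if
the set $\{n:p(n)>0\}$ consists of consecutive integers and
\begin{equation*}
p(n)^2\ge p(n-1)\,p(n+1)\,,\quad\forall n\in\Z\,.
\end{equation*}
\end{de}

Binomial, Poisson and hypergeometric variables are log-concave, and so are the
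{\em geometric} variables, for which
\begin{equation}
\label{I.2}
p(n)=(1-q)q^n\,,\quad n=0,1,2,\dots
\end{equation}
Here $0\le q<1$, and $q=0$ gives the point mass at $0$.

\begin{de}
For $\alpha\in(0,1)\cup(1,\infty)$, the R\'enyi entropy of order $\alpha$ of
$X$ is
\begin{equation*}
H_\alpha(X)=\frac1{1-\alpha}\log\sum_n p(n)^\alpha\,.
\end{equation*}
We also set $H_0(X)=\log\#\{p>0\}$ and $H_\infty(X)=-\log\max p$, while
$H_1(X)=H(X)=-\sum p\log p$ is the Shannon entropy. Logarithms are natural.
\end{de}

The discrete Rogers-Shephard problem, introduced in \cite{MT}, is to bound
$H_\alpha(X-Y)-H_\alpha(X)$ from above, where $X$ is log-concave and $Y$ is an
independent copy of $X$. Melbourne and Tkocz gave bounds depending on
$\alpha$. These have the optimal value $\log2$ for $\alpha=2$ and
$\alpha=\infty$, but are larger for the other orders. In particular, their
bound for the Shannon entropy is $1$. As far as we know, the optimal constant
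for the remaining orders has not been determined. It does not follow from
(\ref{I.1}) by adding a uniform variable on $[0,1]$ to $X$, since the resulting
density is in general not log-concave.

Our first result solves the problem for all orders, and for weighted
differences as well.

\begin{thm}
\label{teo.1}
Let $X$ be a log-concave random variable on $\Z$, let $Y$ be an independent
copy of $X$, and let $a,b$ be positive integers. Then
\begin{equation}
\label{I.3}
H_\alpha(aX-bY)\le H_\alpha(X)+\log(a+b)\,,\quad\forall\alpha\in[0,\infty]\,.
\end{equation}
In particular, $H_\alpha(X-Y)\le H_\alpha(X)+\log2$.
\end{thm}

Cancelling a common factor of $a$ and $b$ does not change the left-hand side
of (\ref{I.3}). After this reduction, the constant is the best possible.

\begin{thm}
\label{teo.2}
If $a$ and $b$ are coprime, then for every $\alpha\in[0,\infty]$ the number
$\log(a+b)$ in (\ref{I.3}) cannot be replaced by a smaller one.
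\end{thm}

For the Shannon entropy of $X-Y$ we can say more. We write
$\eta(t)=-t\log t-(1-t)\log(1-t)$ for the binary entropy function.

\begin{thm}
\label{teo.3}
Let $X$ be a log-concave random variable on $\Z$ and let $Y$ be an independent
copy of $X$. Then
\begin{equation}
\label{I.4}
H(X-Y)\le H(X)+\eta\left(\frac{1-\PP(X=Y)}{2}\right)\,.
\end{equation}
Equality holds if and only if either $X-n_0$ or $n_0-X$ is geometric for some
$n_0\in\Z$.
\end{thm}

Since $\PP(X=Y)>0$, it follows that $H(X-Y)<H(X)+\log 2$.

Both (\ref{I.3}) and (\ref{I.4}) are deduced from a comparison of
probabilities. To each interval of $L$ integers we associate an interval of
$(a+b)L$ integers, which is at least as likely for $aX-bY$ as the first one is
for $X$.

\begin{thm}
\label{teo.4}
Let $X,Y,a,b$ be as in Theorem \ref{teo.1}. For all integers $l$ and $L$ with
$L\ge1$,
\begin{equation}
\label{I.5}
\PP\bigl(-bL<aX-bY-(a-b)l\le aL\bigr)\ \ge\ \PP(l\le X<l+L)\,.
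\end{equation}
\end{thm}

The four theorems are proved in \S\ref{Par2}. The arguments are elementary and
use two classical tools, whose proofs we include. The first is the
preservation of the likelihood ratio order under conditioning (see \cite{SS}).
For $a=b$, our use of it is a discrete relative of the familiar lower bound
for the area under a concave receiver operating characteristic. The second is
majorization, in the form due to Hardy, Littlewood and P\'olya (see
\cite{MOA}). Majorization was applied to discrete log-concave entropies in
\cite{MT}.

In \S\ref{Par3} we derive a sharp reverse Young inequality for log-concave
sequences. In \S\ref{Par4} we discuss the lattice $\Z^d$, where we obtain a
bound of the right order in $d$ but do not determine the optimal constant.

\section{Proof of the main results}
\label{Par2}

Throughout this section $p$ is the distribution of $X$. On the support of $p$
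the increments of $\log p$ are nonincreasing. Hence the set $\{p>t\}$ is a
finite, possibly empty, interval of integers for every $t>0$. Moreover, $p$
decays at least exponentially, so that $H_\alpha(X)<\infty$ for $\alpha>0$.
Finally,
\begin{equation}
\label{II.1}
p(j+L)\,p(i)\le p(i+L)\,p(j)\qquad\mbox{for $i\le j$ and $L\ge0$.}
\end{equation}
Indeed, if the left-hand side is positive, then all the integers from $i$ to
$j+L$ lie in the support, and (\ref{II.1}) compares two sums of $L$
consecutive increments of $\log p$.

\begin{lm}
\label{lemma.1}
Let $L\ge0$ be an integer and let $X'=X-L$. If $E\subset\Z$ satisfies
$\PP(X'\in E)>0$ and $\PP(Y\in E)>0$, then
\begin{equation*}
\PP(X'\ge t\,|\,X'\in E)\le\PP(Y\ge t\,|\,Y\in E)\,,\quad\forall t\in\Z\,.
\end{equation*}
\end{lm}

\noindent{\bf Proof.} Denote the two sides by $u$ and $v$. We sum (\ref{II.1})
over all $i,j\in E$ with $i<t\le j$, and divide by $\PP(X'\in E)\PP(Y\in E)$.
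This gives $u(1-v)\le(1-u)v$, that is, $u\le v$.
\fine

\noindent{\bf Proof of Theorem \ref{teo.4}.} After subtracting $l$ from both
$X$ and $Y$, we may suppose that $l=0$. Put
\begin{equation*}
X'=X-L\,,\qquad s=\PP(X'\ge0)=\PP(X\ge L)\,,\qquad r=\PP(Y<0)=\PP(X<0)\,.
\end{equation*}
Passing to complements, we have to show that
\begin{equation}
\label{II.2}
\PP(aX-bY>aL)+\PP(aX-bY\le-bL)\le s+r\,.
\end{equation}
The first event is $\{aX'>bY\}$. The second is $\{b(Y-L)\ge aX\}$, and by
exchanging $X$ and $Y$ we see that it has the same probability as
$\{bX'\ge aY\}$. Thus the left-hand side of (\ref{II.2}) equals
$\E\,\psi(X',Y)$, where
\begin{equation*}
\psi(u,v)={\bf 1}_{\{au>bv\}}+{\bf 1}_{\{bu\ge av\}}\,.
\end{equation*}
The function $\psi$ is nondecreasing in $u$, and
\begin{equation}
\label{II.3}
\psi(u,v)+\psi(v,u)=2\,,\quad\forall u,v\in\Z\,.
\end{equation}

We claim that, for every $E\subset\Z$,
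\begin{equation}
\label{II.4}
\E\left[\psi(X',Y)\,{\bf 1}_{\{X'\in E,\,Y\in E\}}\right]
\le\PP(X'\in E)\,\PP(Y\in E)\,.
\end{equation}
This is clear if the right-hand side vanishes. Otherwise, let $U,V,V'$ be
independent, where $U$ has the law of $X'$ conditioned on $X'\in E$, and
$V,V'$ have the law of $Y$ conditioned on $Y\in E$. By Lemma \ref{lemma.1},
$U$ is stochastically smaller than $V'$. Therefore
\begin{equation*}
\E\,\psi(U,V)\le\E\,\psi(V',V)=1\,,
\end{equation*}
where the equality follows from (\ref{II.3}), because $V$ and $V'$ are
exchangeable. This proves (\ref{II.4}).

We now split $\E\,\psi(X',Y)$ according to the signs of $X'$ and $Y$. By
(\ref{II.4}), the event on which both are nonnegative contributes at most
$s(1-r)$, and the event on which both are negative contributes at most
$(1-s)r$. On $\{X'<0\le Y\}$ the function $\psi$ vanishes. The remaining event
$\{Y<0\le X'\}$ contributes at most $2sr$. Altogether,
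\begin{equation*}
\E\,\psi(X',Y)\le s(1-r)+(1-s)r+2sr=s+r\,,
\end{equation*}
which is (\ref{II.2}).
\fine

The next lemma converts such comparisons into entropy inequalities.

\begin{lm}
\label{lemma.2}
Let $W$ be an integer-valued random variable and let $m$ be a positive
integer. Assume that for every finite nonempty interval $I\subset\Z$ there is
a set $J\subset\Z$ with
\begin{equation*}
\#J=m\,\#I\quad\mbox{and}\quad\PP(W\in J)\ge\PP(X\in I)\,.
\end{equation*}
Then $H_\alpha(W)\le H_\alpha(X)+\log m$ for every $\alpha\in[0,\infty]$. If
moreover $m=1$ and $H(W)=H(X)$, then the laws of $W$ and $X$ have the same
positive masses, counted with multiplicity.
\end{lm}

\noindent{\bf Proof.} Let $g$ be the distribution of $W$, and write
$u_+=\max\{u,0\}$. For every $t>0$ we have
\begin{equation}
\label{II.5}
\sum_z(g(z)-t)_+\ge\sum_n(p(n)-mt)_+\,.
\end{equation}
Indeed, this is trivial if the interval $I=\{p>mt\}$ is empty. Otherwise, with
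$J$ as in the assumption, the left-hand side is at least
\begin{equation*}
\PP(W\in J)-t\,\#J\ge\PP(X\in I)-mt\,\#I\,,
\end{equation*}
and the last expression is the right-hand side of (\ref{II.5}). Since
$\sum g=\sum p=1$, an equivalent form of (\ref{II.5}) is
\begin{equation}
\label{II.6}
\sum_z\min\{g(z),t\}\le\sum_n\min\{p(n),mt\}\,.
\end{equation}

For $u\ge0$, direct integration gives
\begin{eqnarray*}
u^\alpha&=&\alpha(\alpha-1)\int_0^\infty(u-t)_+\,t^{\alpha-2}\,dt
\qquad\mbox{if }1<\alpha<\infty\,,\\
u^\alpha&=&\alpha(1-\alpha)\int_0^\infty\min\{u,t\}\,t^{\alpha-2}\,dt
\qquad\mbox{if }0<\alpha<1\,.
\end{eqnarray*}
By Tonelli's theorem, (\ref{II.5}) yields
$\sum g^\alpha\ge m^{1-\alpha}\sum p^\alpha$ in the first case, and
(\ref{II.6}) yields the opposite inequality in the second. In both cases
$H_\alpha(W)\le H_\alpha(X)+\log m$.

For $\alpha=1$ we use the identity
$u-u\log u=\int_0^1\min\{u,t\}\,\frac{dt}{t}$, valid for $0\le u\le1$.
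Together with (\ref{II.6}), it gives
\begin{equation}
\label{II.7}
1+H(W)=\int_0^1\sum_z\min\{g(z),t\}\,\frac{dt}{t}
\le\int_0^m\sum_n\min\{p(n),t\}\,\frac{dt}{t}=1+H(X)+\log m\,.
\end{equation}

For $\alpha=\infty$ we take $I$ to be a single point at which $p$ is maximal,
and obtain $m\max g\ge\max p$. For $\alpha=0$ we may assume that the support
of $p$ is finite. Taking it as $I$, we obtain $\PP(W\in J)=1$, so that $W$
takes at most $m\,\#I$ values.

Finally, suppose that $m=1$ and $H(W)=H(X)$. The integrals in (\ref{II.7}) are
then finite and equal. The two sides of (\ref{II.6}) are continuous in $t$, so
they coincide on $(0,1)$. Their right derivatives are $\#\{g>t\}$ and
$\#\{p>t\}$, and the last assertion follows.
\fine

\noindent{\bf Proof of Theorem \ref{teo.1}.} The event on the left-hand side
of (\ref{I.5}) says that $aX-bY$ lies in a set of exactly $(a+b)L$ integers.
Hence Lemma \ref{lemma.2} applies with $W=aX-bY$ and $m=a+b$.
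\fine

\noindent{\bf Proof of Theorem \ref{teo.2}.} Put $m=a+b$ and $W=aX-bY$. As $a$
and $b$ are coprime, for every $z\in\Z$ the solutions of $ax-by=z$ in
nonnegative integers are
\begin{equation*}
(x_z+kb,\ y_z+ka)\,,\quad k=0,1,2,\dots,
\end{equation*}
where $(x_z,y_z)$ is the smallest solution. The map $z\mapsto(x_z,y_z)$ is a
bijection from $\Z$ onto the set of pairs of nonnegative integers with $x<b$
or $y<a$. Consequently the function $s(z)=x_z+y_z$ takes each value $n\ge0$
exactly $\min\{n+1,m\}$ times.

Let $X$ be geometric, as in (\ref{I.2}), with $0<q<1$. Summing over $k$, we
find that the distribution of $W$ is
\begin{equation}
\label{II.8}
g(z)=\theta\,p(s(z))\,,\qquad\mbox{where}\quad\theta=\frac{1-q}{1-q^m}\,.
\end{equation}
Note that $\theta\to1/m$ as $q\to1$. For $0<\alpha<\infty$ we obtain
\begin{equation*}
\frac{\sum g^\alpha}{\sum p^\alpha}
=\theta^\alpha(1-q^\alpha)\sum_{n\ge0}\min\{n+1,m\}\,q^{\alpha n}
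\longrightarrow m^{1-\alpha}\quad\mbox{as }q\to1\,.
\end{equation*}
This proves the assertion for $\alpha\in(0,1)\cup(1,\infty)$. For
$\alpha=\infty$ it suffices to observe that $\max g=\theta\max p$.

For $\alpha=1$, formula (\ref{II.8}) gives
\begin{equation*}
H(W)-H(X)=\log\frac1\theta+\bigl(\E\,s(W)-\E X\bigr)\log\frac1q\,.
\end{equation*}
The law of $s(W)$ has the nondecreasing density $\theta\min\{n+1,m\}$ with
respect to $p$, so $\E\,s(W)\ge\E X$. Thus $H(W)-H(X)\ge\log(1/\theta)$, which
tends to $\log m$.

For $\alpha=0$ let $X$ be uniform on $\{0,\dots,L-1\}$, with $L\ge m$. The
values of $W$ correspond to the pairs $(x,y)\in\{0,\dots,L-1\}^2$ with $x<b$
or $y<a$, and there are $mL-ab$ such pairs. Hence $H_0(W)-H_0(X)\to\log m$ as
$L\to\infty$.
\fine

\noindent{\bf Proof of Theorem \ref{teo.3}.} Let $D=X-Y$, and let $g$ be its
distribution, which is even. We argue in four steps.

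\bigskip

{\em Step 1.} Inequality (\ref{I.4}) holds.

{\em Proof.} We fold $D$ about the point $1/2$, by setting
\begin{equation*}
(N,\varepsilon)=
\left\{
\begin{array}{ll}
(D,1)\;&\mbox{if }D\ge1\,,\\
(1-D,0)\;&\mbox{if }D\le0\,.
\end{array}
\right.
\end{equation*}
The pair $(N,\varepsilon)$ determines $D$, and
$\PP(\varepsilon=1)=(1-\PP(X=Y))/2$. Since
$\{1\le N\le L\}=\{-L<D\le L\}$, Theorem \ref{teo.4} with $a=b=1$ shows that
$N$ satisfies the assumption of Lemma \ref{lemma.2} with $m=1$. Therefore
\begin{equation}
\label{II.9}
H(D)=H(N,\varepsilon)\le H(N)+H(\varepsilon)\le H(X)+H(\varepsilon)\,,
\end{equation}
which is (\ref{I.4}).

\bigskip

{\em Step 2.} Equality holds if $X-n_0$ or $n_0-X$ is geometric.

{\em Proof.} Translations and reflections of $X$ affect neither side of
(\ref{I.4}), so we may assume (\ref{I.2}). Then $g(z)=p(|z|)/(1+q)$, and for
$n\ge1$
\begin{equation*}
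\PP(N=n,\varepsilon=0)=\frac{p(n-1)}{1+q}\,,\qquad
\PP(N=n,\varepsilon=1)=\frac{q\,p(n-1)}{1+q}\,.
\end{equation*}
Thus $N$ and $\varepsilon$ are independent, and $N-1$ has the law of $X$. Both
inequalities in (\ref{II.9}) are equalities.

\bigskip

{\em Step 3.} If equality holds in (\ref{I.4}), then there is $q\in[0,1)$ such
that $g(1)=q\,g(0)$ and the positive masses of $p$ are the positive terms of
the sequence $(1-q)q^k$, $k\ge0$, each taken once.

{\em Proof.} Equality in the first inequality of (\ref{II.9}) means that $N$
and $\varepsilon$ are independent. Put
$q=\PP(\varepsilon=1)/\PP(\varepsilon=0)\in[0,1)$. For $n\ge1$ we get
\begin{equation*}
g(n)=\PP(N=n,\varepsilon=1)=q\,\PP(N=n,\varepsilon=0)=q\,g(n-1)\,.
\end{equation*}
It follows that $\PP(N=n)=(1-q)q^{n-1}$. We also have $H(N)=H(X)$, so the last
assertion of Lemma \ref{lemma.2} gives the claim.

\bigskip

{\em Step 4.} In the situation of Step 3, $X-n_0$ or $n_0-X$ is geometric for
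some $n_0$.

{\em Proof.} If $q=0$, then $X$ is constant. Let $q>0$, and let $n_k$ be the
unique integer with $p(n_k)=(1-q)q^k$. For $k\ge1$ let $n_k'$ be the neighbor
of $n_k$ in the direction of $n_0$. Since $p$ is unimodal and its positive
masses are distinct, $p(n_k')>p(n_k)$. Hence
\begin{equation*}
p(n_k')\ge(1-q)q^{k-1}\,,
\end{equation*}
with equality only if $n_k'=n_{k-1}$. Each pair of consecutive integers in the
support equals $\{n_k,n_k'\}$ for exactly one $k\ge1$. Therefore
\begin{equation*}
g(1)=\sum_{k\ge1}p(n_k)\,p(n_k')\ge(1-q)^2\sum_{k\ge1}q^{2k-1}
=q\sum_np(n)^2=q\,g(0)\,.
\end{equation*}
By Step 3 this is an equality, so $|n_k-n_{k-1}|=1$ for all $k\ge1$. As the
integers $n_k$ are distinct, either $n_k=n_0+k$ for all $k$, or $n_k=n_0-k$
for all $k$.
\fine

\section{An application to convolutions}
\label{Par3}

Let $u$ be a nonnegative summable sequence on $\Z$, and set
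$\|u\|_\alpha=(\sum u^\alpha)^{1/\alpha}$ and $\|u\|_\infty=\max u$. For
positive integers $a,b$ define
\begin{equation*}
c^{\pm}(z)=\sum_{ax\pm by=z}u(x)\,u(y)\,,\quad z\in\Z\,.
\end{equation*}
Young's inequality gives $\|c^\pm\|_\alpha\le\|u\|_1\|u\|_\alpha$ for
$\alpha\ge1$, and the opposite inequality holds for $0<\alpha<1$.
Log-concavity allows these estimates to be reversed.

\begin{cor}
Let $u$ be a positive multiple of a log-concave distribution on $\Z$. Then
\begin{eqnarray*}
\|c^-\|_\alpha&\ge&(a+b)^{1/\alpha-1}\,\|u\|_1\|u\|_\alpha
\qquad\mbox{for }1\le\alpha\le\infty\,,\\
\|c^-\|_\alpha&\le&(a+b)^{1/\alpha-1}\,\|u\|_1\|u\|_\alpha
\qquad\mbox{for }0<\alpha\le1\,.
\end{eqnarray*}
For $\alpha=2$ the first inequality also holds with $c^+$ in place of $c^-$.
All the constants are optimal when $a$ and $b$ are coprime.
\end{cor}

\noindent{\bf Proof.} By homogeneity we may take $\|u\|_1=1$. Then $c^-$ is
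the distribution of $aX-bY$, where $X$ and $Y$ are independent with
distribution $u$. The case $\alpha=1$ is an identity, and the other cases are
restatements of Theorems \ref{teo.1} and \ref{teo.2}. The Fourier series of
$c^\pm$ is $\hat u(at)\hat u(\pm bt)$. Its modulus does not depend on the
sign, since $u$ is real. Parseval's identity then gives
$\|c^+\|_2=\|c^-\|_2$.
\fine

\section{The higher dimensional case}
\label{Par4}

On $\Z^d$ there are several notions of log-concavity, and the choice matters.
For restrictions to $\Z^d$ of log-concave functions on $\R^d$, there is no
Rogers-Shephard inequality when $d\ge3$. To see this, let $X$ be uniform on
\begin{equation*}
A=\{(i,0,0):0\le i<L\}\cup\{(0,j,1):0\le j<L\}\,,
\end{equation*}
a set which contains all the lattice points of its convex hull, and let $Y$ be
an independent copy of $X$. Then $H(X)=\log(2L)$. Given the last coordinates
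of $X$ and $Y$, the entropy of $X-Y$ is $2\log L$ if they differ, and at least
$\log L$ if they agree. Hence $H(X-Y)\ge\frac32\log L$, and $H(X-Y)-H(X)$ is
unbounded.

A bound does hold under the condition
\begin{equation}
\label{IV.1}
p\left(\left\lfloor\frac{x+z}2\right\rfloor\right)
p\left(\left\lceil\frac{x+z}2\right\rceil\right)\ge p(x)\,p(z)\,,
\quad\forall x,z\in\Z^d\,,
\end{equation}
where rounding is coordinatewise. This says that $-\log p$ is
$L^\natural$-convex in the sense of \cite{Murota}; for $d=1$ it is
log-concavity. The proof below averages $X$ and $Y$ with a common third point,
as is done for bodies in \cite{RS} and for log-concave functions in
\cite{Colesanti}. It can also be read as a form of Ruzsa's triangle inequality
for entropy (compare \cite{MK}).

\begin{prop}
Let $X$ and $Y$ be random vectors in $\Z^d$, not necessarily independent, with
the same distribution $p$. If $p$ satisfies (\ref{IV.1}) and $H(X)<\infty$,
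then
\begin{equation*}
H(X-Y)\le H(X)+d\log4\,.
\end{equation*}
\end{prop}

\noindent{\bf Proof.} Let $v=-\log p$. Let $Z$ have distribution $p$ and be
coupled with $X$ in any way, and put $S=X+Z$. Each value of
$\lfloor S/2\rfloor$ comes from at most $2^d$ values of $S$. By Gibbs'
inequality,
\begin{equation*}
H(S)\le H(\lfloor S/2\rfloor)+d\log2\le\E\,v(\lfloor S/2\rfloor)+d\log2\,.
\end{equation*}
The same holds with $\lceil S/2\rceil$. Averaging the two bounds and using
(\ref{IV.1}), we get
\begin{equation}
\label{IV.2}
H(X+Z)\le\frac{\E\,v(X)+\E\,v(Z)}2+d\log2=H(X)+d\log2\,.
\end{equation}
The same argument bounds $H(Y+Z)$.

We now choose $Z$. Order $\Z^d$ lexicographically, and put $D=X-Y$.
Conditionally on each value of $D$, couple the law of $X$ with $p$ by the
quantile coupling for this order. Then $Z$ has law $p$ and is independent of
$D$. For a fixed value of $D$, any two possible pairs $(x,z)$ and $(x',z')$
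are ordered in the same way in both entries. Since the order is invariant
under translations, $x+z=x'+z'$ forces $x=x'$ and $z=z'$. Thus $(X+Z,Y+Z)$
determines first $D$ and then $Z$, and
\begin{equation*}
H(D)+H(X)=H(D,Z)\le H(X+Z)+H(Y+Z)\,.
\end{equation*}
The conclusion follows from (\ref{IV.2}).
\fine

Products of geometric distributions satisfy (\ref{IV.1}). Hence, for
independent $X$ and $Y$ in this class, the best constant lies between
$d\log2$ and $d\log4$. Theorem \ref{teo.1} shows that the lower value is
correct for $d=1$. We do not know whether it is correct for $d\ge2$.

\end{document}
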